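\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Pure semisimple derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A compactly generated triangulated category is \emph{pure semisimple} if each of its objects is a coproduct of compact ones. We prove that every block of compact objects in such a category either is hereditary or consists of periodic objects. No ground field and no enhancement are assumed. It follows that the derived category of an arbitrary ring is pure semisimple precisely when the ring is derived equivalent to a hereditary pure semisimple ring; for Artin algebras, this is a theorem of Beligiannis. We also determine the artinian rings with only finitely many indecomposable perfect complexes up to translation.
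\end{abstract}

\maketitle

\section{Introduction}

A ring is right pure semisimple if all its right modules are direct sums of finitely presented ones. The corresponding notion for compactly generated triangulated categories is due to Beligiannis \cite{Bel} and Krause \cite{Kra00}. For the derived category $\mathbf{D}(\Mod R)$ of a ring $R$, it requires that every complex of right modules be quasi-isomorphic to a direct sum of perfect complexes.

The problem we address is to find all the rings with this property. Right hereditary right pure semisimple rings have it, and hence so do the rings derived equivalent to them. By \cite[Theorem 12.20]{Bel}, there are no further examples among Artin algebras; see also \cite{GP, Han}. To our knowledge, the case of an arbitrary ring has remained open. Two features of Artin algebras are missing there: one has no duality over a ground ring, and one cannot use Auslander's theorem \cite{Aus76} to pass to finite representation type. In particular, the structure theory of locally finite triangulated categories over a field \cite{XZ, Am} does not apply.

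We solve the problem in Theorem \ref{thm:B}: the category $\mathbf{D}(\Mod R)$ is pure semisimple if and only if $R$ is derived equivalent to a right hereditary right pure semisimple ring. This is deduced from Theorem \ref{thm:A}, which holds for the compact objects of any pure semisimple triangulated category. It states that a block is hereditary as soon as it contains one indecomposable object which is not isomorphic to a proper translate of itself. Thus the theorem also covers rings with several objects, dg rings and ring spectra.

Section 2 collects the chain conditions satisfied by the compact objects, and shows that periodicity is a property of a whole block. In Section 3, we produce exceptional objects in the absence of periodicity. In Section 4, we show that any path of nonzero morphisms can be replaced by one of length two, at the cost of a translation. Together with an induction over perpendicular categories and a criterion of Chen and Ringel \cite{CR}, this yields Theorem \ref{thm:A}. Section 5 contains the construction of a tilting object, the proof of Theorem \ref{thm:B}, and the consequences for finite type.

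\section{Locally noetherian triangulated categories}

This section deals with the finiteness properties on which all later arguments rest. Subcategories are always full and closed under isomorphisms.

\subsection{Chain conditions}

Let $\D$ be an essentially small triangulated category with translation functor $[1]$. Following \cite{Kra12}, we say that $\D$ is \emph{locally noetherian} if its idempotents split and, for each object $X$, every subfunctor of $\Hom(-,X)\colon \D^{\rm op}\rightarrow {\rm Ab}$ is finitely generated. By \cite[Theorem 2.1]{Kra12}, this holds if and only if the two conditions below are satisfied.
\begin{enumerate}
\item[(N1)] Each object is a finite direct sum of objects with local endomorphism rings.
\item[(N2)] For each sequence $X_0\xrightarrow{f_0} X_1\xrightarrow{f_1} X_2\rightarrow\cdots$ of non-isomorphisms between indecomposable objects, there is some $n$ with $f_n\circ\cdots\circ f_0=0$.
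\end{enumerate}
These conditions pass to thick subcategories. A morphism is \emph{radical} if none of its components between indecomposable direct summands is invertible. By K\"{o}nig's lemma, (N2) extends to sequences of radical morphisms between arbitrary objects.

A compactly generated triangulated category $\mathcal{T}$ is \emph{pure semisimple} if each object is a coproduct of compact objects. This is the case if and only if the subcategory $\mathcal{T}^c$ of compact objects is locally noetherian; see \cite[Theorem 9.3]{Bel} and \cite[Theorem 2.10]{Kra00}.

The condition is one-sided, as the next example shows.

\begin{exm}
Let $k$ be a field, and let $\mathcal{H}$ be the hereditary abelian category of finitely presented contravariant functors from the ordered set of negative integers to $k$-vector spaces. Its indecomposable objects are the representable functors $\cdots\subset P_{-2}\subset P_{-1}$ and the quotients $P_b/P_a$ for $a<b$. Along a nonzero non-isomorphism between them, the indices can only increase. It follows that $\mathbf{D}^b(\mathcal{H})$ satisfies (N1) and (N2). Its opposite category violates (N2), because of the inclusions between the $P_a$.
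\end{exm}

For the rest of this section, $\D$ is locally noetherian. We write $\thick(\mathcal{S})$ for the thick subcategory generated by a class $\mathcal{S}$ of objects, and we set
$$\mathcal{S}^\perp=\{Y\in\D\;|\; \Hom(S,Y[n])=0 \mbox{ for all } S\in\mathcal{S} \mbox{ and } n\in\mathbb{Z}\}.$$
As far as thick subcategories are concerned, the next lemma is found in \cite{Kra12}.

\begin{lem}\label{lem:aisle}
The category $\D$ has the following properties.
\begin{enumerate}
\item An additive subcategory $\mathcal{U}$ which is closed under extensions, direct summands and $[1]$ is the aisle of a $t$-structure. That is, each object $X$ fits into an exact triangle $U\rightarrow X\rightarrow Y\rightarrow U[1]$ with $U\in\mathcal{U}$ and $\Hom(\mathcal{U},Y)=0$.
\item Every object in the heart of a $t$-structure on $\D$ is noetherian.
\item If $\D=\thick(G)$ for some object $G$, then the thick subcategories of $\D$ satisfy the ascending chain condition.
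\end{enumerate}
\end{lem}

\begin{proof}
The morphisms from objects of $\mathcal{U}$ to $X$ generate a subfunctor of $\Hom(-,X)$, which is finitely generated. Hence $\mathcal{U}$ is contravariantly finite. A contravariantly finite subcategory with the stated closure properties is an aisle by \cite[Subsection 1.3]{KV}. This gives (1).

For (2), assign to a subobject $Y'$ of $Y$ the image of $\Hom(-,Y')\rightarrow\Hom(-,Y)$. This assignment preserves proper inclusions.

For (3), let $\mathcal{A}$ be the union of an ascending chain of thick subcategories. By (1), the inclusion of $\mathcal{A}$ has a right adjoint $r$. It is a triangle functor with $r(A)\simeq A$ for $A\in\mathcal{A}$. Therefore $\mathcal{A}=\thick(r(G))$, and $r(G)$ lies in a member of the chain.
\end{proof}

\subsection{Paths and periodic objects}

We need some notions and results from \cite{CR}. They apply to any triangulated category satisfying (N1).

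A \emph{path} from $X_0$ to $X_n$ consists of indecomposable objects $X_0,\dots,X_n$, where each $X_i$ with $i\geq 1$ either receives a nonzero morphism from $X_{i-1}$ or equals $X_{i-1}[1]$. A \emph{block} is a nonzero triangulated category which is not the product of two nonzero triangulated subcategories. The category is the direct sum of its blocks; these are thick subcategories, and each path stays inside one of them. See \cite[Subsection 4.1]{CR}.

A triangulated category is \emph{hereditary} if it has a bounded $t$-structure whose heart $\mathcal{H}$ satisfies $\Hom(\mathcal{H},\mathcal{H}[n])=0$ for all $n\geq 2$. We then refer to $\mathcal{H}$ as a \emph{hereditary heart}. It is a hereditary abelian category, and each object of the triangulated category is a finite direct sum of translates of objects in $\mathcal{H}$; see \cite[Lemma 2.1 and Theorem 2.3]{CR}. A direct sum of hereditary categories is again hereditary.

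\begin{thm}[{\cite[Proposition 4.9 and Theorem 5.1]{CR}}]\label{thm:CR}
Let $\mathcal{B}$ be a block satisfying {\rm (N1)}, and let $X$ be any indecomposable object of $\mathcal{B}$.
\begin{enumerate}
\item For each indecomposable object $Y$, some path leads from $X$ to a translate of $Y$.
\item The block $\mathcal{B}$ is hereditary if and only if no path leads from $X[1]$ to $X$.
\end{enumerate}
\end{thm}

An object $X$ is \emph{periodic} if $X\simeq X[n]$ for some $n\neq 0$. We call $\D$ \emph{aperiodic} if none of its indecomposable objects is periodic. Hereditary categories are clearly aperiodic.

The first part of the following proof adapts the annihilator argument used for nil ideals in noetherian rings.

\begin{lem}\label{lem:bounded}
Let $X$ be an indecomposable object of $\D$.
\begin{enumerate}
\item There is some $m$ such that every composite of $m$ non-isomorphisms between translates of $X$ is zero.
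\item The ring $\End(X)$ is right artinian.
\item If $X$ is not periodic and $Y$ is any object, then $\Hom(X[n],Y)=0$ for all but finitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $K_m\subseteq\Hom(-,X)$ be the subfunctor formed by those $f$ which satisfy $g\circ f=0$ for every composite $g$ of $m$ non-isomorphisms $X\rightarrow X[n_1]\rightarrow\cdots\rightarrow X[n_m]$. These subfunctors increase with $m$, so that $K_m=K_{m+1}$ for some $m$. If $f$ does not lie in $K_m=K_{m+1}$, then there is a non-isomorphism $u\colon X\rightarrow X[n]$ such that $(u\circ f)[-n]$ does not lie in $K_m$ either. Suppose that ${\rm Id}_X$ does not lie in $K_m$. Iterating this step, we obtain an infinite sequence of non-isomorphisms starting at $X$ with all composites nonzero, against (N2). Hence ${\rm Id}_X$ lies in $K_m$, which proves (1).

Distinct right ideals of $\End(X)$ generate distinct subfunctors of $\Hom(-,X)$. So $\End(X)$ is a right noetherian local ring, and its radical is nilpotent by (1). This implies (2).

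For (3), we call a morphism $f\colon Z\rightarrow Y$ \emph{large} if for infinitely many $n$ there is some $g\colon X[n]\rightarrow Z$ with $f\circ g\neq 0$. Suppose that ${\rm Id}_Y$ is large. The subfunctor of $\Hom(-,Y)$ generated by all the morphisms $X[n]\rightarrow Y$ is generated by finitely many of them. One of these, say $f\colon X[n_0]\rightarrow Y$, must be large. Next, the subfunctor of $\Hom(-,X[n_0])$ generated by all the morphisms $X[n]\rightarrow X[n_0]$ with $n\neq n_0$ is generated by finitely many of them. So there is some $g_1\colon X[n_1]\rightarrow X[n_0]$ with $n_1\neq n_0$ such that $f\circ g_1$ is large. Continuing, we find a large morphism $f\circ g_1\circ\cdots\circ g_m$, where $g_i\colon X[n_i]\rightarrow X[n_{i-1}]$ and $n_i\neq n_{i-1}$. As $X$ is not periodic, no $g_i$ is invertible. This contradicts (1).
\end{proof}

\begin{prop}\label{prop:periodic}
Let $\D$ be a locally noetherian block. Then either $\D$ is aperiodic, or all its objects are periodic.
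\end{prop}

\begin{proof}
A finite direct sum of periodic objects is periodic. So we may assume that some indecomposable object $X$ is not periodic. By Lemma \ref{lem:bounded}(3), a non-periodic indecomposable object has no nonzero morphism to a periodic object. Hence no path starting at $X$ meets a periodic object. Now apply Theorem \ref{thm:CR}(1).
\end{proof}

\section{Bricks and exceptional objects}

We call an object $L$ a \emph{brick} if $\End(L)$ is a division ring and $\Hom(L,L[n])=0$ for $n<0$. A brick is \emph{exceptional} if this vanishing also holds for $n>0$. Our aim in this section is to show that the two notions agree in an aperiodic locally noetherian category, and to draw some consequences.

\subsection{Self-extensions of bricks}

We begin with three known facts on cones. For the first two, compare \cite[Lemma 2.4]{CR}; for the third, compare \cite{HZ}.

\begin{lem}\label{lem:cone}
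Let $A\xrightarrow{u}B\xrightarrow{v}C\xrightarrow{w}A[1]$ be an exact triangle, where $u\neq 0$ and both $A$ and $B$ have local endomorphism rings.
\begin{enumerate}
\item If $q\colon C\rightarrow C'$ is a split epimorphism with $C'\neq 0$, then $q\circ v\neq 0$.
\item If $s\colon C'\rightarrow C$ is a split monomorphism with $C'\neq 0$, then $w\circ s\neq 0$.
\item If $\Hom(B,A[1])=0$, then $C$ is zero or indecomposable.
\end{enumerate}
\end{lem}

\begin{proof}
If $q\circ v=0$, then $q=q'\circ w$ for some $q'$. The morphism $q'$ is a split epimorphism from the indecomposable object $A[1]$, and thus invertible. Then $w$ is a split epimorphism, and $u=0$. This proves (1), and (2) is dual.

For (3), suppose that $p$ is a nontrivial idempotent of $C$. Since $w\circ p\circ v=0$, we have $p\circ v=v\circ e$ for some $e\in\End(B)$. Then also $(1-p)\circ v=v\circ(1-e)$. Replacing $p$ by $1-p$ if necessary, we may assume that $e$ is invertible. From $(1-p)\circ v\circ e=0$ we obtain $(1-p)\circ v=0$, contrary to (1).
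\end{proof}

In the remainder of this section, $\D$ is locally noetherian and aperiodic. By Lemma \ref{lem:bounded}(3), any two objects $X,Y$ satisfy $\Hom(X,Y[n])=0$ for almost all $n$.

\begin{prop}\label{prop:brick}
Every brick in $\D$ is exceptional.
\end{prop}

\begin{proof}
Let $L$ be a brick, and let $d$ be the largest integer with $\Hom(L,L[d])\neq 0$. Suppose that $d\geq 1$, and set $t_n=d+n(d-1)$ for $n\geq 0$. Starting with $Z_0=L$, we construct exact triangles
\begin{align}\label{equ:tower}
L[-t_n]\xrightarrow{\;u_n\;}Z_n\xrightarrow{\;v_n\;}Z_{n+1}\longrightarrow L[1-t_n]
\end{align}
such that $u_n\neq 0$ and such that $t_n$ is the largest integer $j$ with $\Hom(L,Z_n[j])\neq 0$.

Given $Z_n$, we choose any nonzero $u_n$ and define $Z_{n+1}$ by (\ref{equ:tower}). Consider the exact sequence
$$\Hom(L,Z_n[j])\rightarrow\Hom(L,Z_{n+1}[j])\rightarrow\Hom(L,L[j+1-t_n])\rightarrow\Hom(L,Z_n[j+1]),$$
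and note that $t_{n+1}=t_n+d-1\geq t_n$. For $j>t_{n+1}$, the first and the third terms vanish. For $j=t_{n+1}$, the third term is nonzero and the fourth vanishes. Hence $Z_{n+1}$ has the required property.

As $\Hom(L,L[-t_n])=0$, the map $\Hom(L,v_n)$ is injective. So all the composites $v_n\circ\cdots\circ v_0$ are nonzero. No $v_n$ is invertible, since $u_n\neq 0$. We will contradict (N2) by showing that each $Z_n$ is indecomposable.

Assume that $d=1$, so that $t_n=1$ for all $n$. The map $\End(L)\rightarrow\Hom(L,Z_n[1])$ induced by $u_n$ is injective, because $\End(L)$ is a division ring. Thus $\Hom(L,v_n)$ is bijective, and each $\Hom(L,Z_n)$ has dimension one over $\End(L)$. On the other hand, $Z_n$ is an iterated extension of copies of $L$. Therefore any nonzero direct summand of $Z_n$ receives a nonzero morphism from $L$. It follows that $Z_n$ is indecomposable.

Assume that $d\geq 2$, so that $1<t_0<t_1<\cdots$. The object $Z_n$ is an iterated extension of $L$ and the objects $L[1-t_i]$ for $i<n$. None of these has a nonzero morphism to $L[1-t_n]$, whence $\Hom(Z_n,L[1-t_n])=0$. By induction and Lemma \ref{lem:cone}(3), the nonzero object $Z_{n+1}$ is indecomposable.
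\end{proof}

\subsection{Three consequences}

The first consequence guarantees a supply of exceptional objects.

\begin{lem}\label{lem:exist}
If $\D$ is nonzero, then it contains an exceptional object.
\end{lem}

\begin{proof}
Take $X\neq 0$, and let $\mathcal{U}$ be the smallest additive subcategory which contains $X$ and is closed under extensions, direct summands and $[1]$. By Lemma \ref{lem:aisle}(1), it is the aisle of a $t$-structure. Choose $N\geq 1$ with $\Hom(X,X[n])=0$ for all $n\geq N$. Then $\Hom(X,U[n])=0$ for all $U\in\mathcal{U}$ and $n\geq N$, since this condition on $U$ is preserved by the three operations. In particular, $X[-N]\notin\mathcal{U}$. Hence $\mathcal{U}[1]\neq\mathcal{U}$, and the heart is nonzero. By Lemma \ref{lem:aisle}(2), the heart has a simple object. This is a brick, and Proposition \ref{prop:brick} applies.
\end{proof}

\begin{lem}\label{lem:pair}
Let $X$ and $Y$ be exceptional objects of $\D$ with $Y\in X^\perp$. Then $\Hom(Y,X[n])\neq 0$ for at most one integer $n$.
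\end{lem}

\begin{proof}
Suppose that such integers exist. After translating $X$, we may assume that the smallest one is $1$. Take an exact triangle
$$X\longrightarrow N\xrightarrow{\;p\;}Y\xrightarrow{\;\xi\;}X[1]$$
with $\xi\neq 0$. Since $Y\in X^\perp$, the morphism $p$ induces isomorphisms $\Hom(Y,Y[j])\simeq\Hom(N,Y[j])$ for all $j$. We also have the exact sequence
\begin{align*}
\Hom(X,X[j-1])&\rightarrow\Hom(Y,X[j])\rightarrow\Hom(N,X[j])\\
&\rightarrow\Hom(X,X[j])\rightarrow\Hom(Y,X[j+1]).
\end{align*}
For $j=0$ its last map is injective, as $\xi\neq 0$ and $\End(X)$ is a division ring. Hence $\Hom(N,X[j])$ vanishes for $j\leq 0$ and is isomorphic to $\Hom(Y,X[j])$ for $j\geq 2$. We insert this into the exact sequence
$$\Hom(N,Y[j-1])\rightarrow\Hom(N,X[j])\rightarrow\Hom(N,N[j])\rightarrow\Hom(N,Y[j]).$$
It shows that $\Hom(N,N[j])=0$ for $j<0$, and that
\begin{align}\label{equ:pair}
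\Hom(N,N[j])\simeq\Hom(Y,X[j]) \quad\mbox{for } j\geq 2.
\end{align}
For $j=0$, it shows that the ring homomorphism $\End(N)\rightarrow\End(Y)$, sending $e$ to the unique $e'$ with $e'\circ p=p\circ e$, is injective. Thus $\End(N)$ is a domain, and $N$ is indecomposable. Its non-invertible endomorphisms are nilpotent by (N2), and therefore zero. So $N$ is a brick. By Proposition \ref{prop:brick}, the groups (\ref{equ:pair}) vanish.
\end{proof}

The proof of the third consequence is dual to an argument of Ringel for hereditary length categories \cite{Rin}, with chain conditions taking the place of the length.

\begin{lem}\label{lem:hered}
If $\D$ is hereditary, then all its indecomposable objects are exceptional.
\end{lem}

\begin{proof}
Let $\mathcal{H}$ be a hereditary heart, and suppose that it contains an indecomposable object $Y$ which is not exceptional. By Lemma \ref{lem:aisle}(2), we may assume that all indecomposable proper quotients of $Y$ are exceptional. By Proposition \ref{prop:brick}, the ring $\End(Y)$ is not a division ring. So $Y$ has a nonzero nilpotent endomorphism.

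If a subobject $B\subseteq Y$ is the image of an endomorphism, then it is determined by the right ideal $\Hom(Y,B)$ of $\End(Y)$. In view of Lemma \ref{lem:bounded}(2), there is a nonzero endomorphism $f$ whose image $B$ is minimal, and necessarily $B\neq Y$. Then $f$ is nilpotent, so that the image of $f^2$ is properly contained in $B$. Hence $f^2=0$, and $f$ induces an epimorphism $Y/B\rightarrow B$. Choose an indecomposable direct summand $Q$ of $Y/B$ on which this epimorphism is nonzero. The composite $Y\rightarrow Q\rightarrow B\subseteq Y$ is nonzero, so $Q\rightarrow B$ is epic by the minimality of $B$.

We have $\Ext^1_\mathcal{H}(Q,B)\neq 0$. Otherwise the inclusion $Q\rightarrow Y/B$ would lift to $Y$, and the proper quotient $Q$ would be a direct summand of $Y$. Since $\Ext^1_\mathcal{H}(Q,-)$ is right exact, we infer that $\Ext^1_\mathcal{H}(Q,Q)\neq 0$. This contradicts the choice of $Y$.
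\end{proof}

\section{Hereditary and periodic blocks}

In this section, we prove the dichotomy announced in the introduction. The category $\D$ is locally noetherian throughout.

\subsection{Shortening paths}

The key step concerns paths of length three. Aperiodicity is not needed for it.

\begin{lem}\label{lem:three}
Let $X,W,Y,Z$ be indecomposable objects such that $\Hom(X,W)$, $\Hom(W,Y)$ and $\Hom(Y,Z)$ are nonzero. Then there is an indecomposable object $V$ with $\Hom(X\oplus X[1],V)\neq 0$ and $\Hom(V,Z)\neq 0$.
\end{lem}

\begin{proof}
Suppose that no such $V$ exists, and let $x\colon X\rightarrow W$ be any nonzero morphism. We will find a non-isomorphism $h_1\colon W\rightarrow W_1$ such that $W_1$ is indecomposable, $h_1\circ x\neq 0$ and $\Hom(W_1,Y)\neq 0$. The same construction then applies to $h_1\circ x\colon X\rightarrow W_1$, and so on. The resulting sequence $W\rightarrow W_1\rightarrow W_2\rightarrow\cdots$ contradicts (N2).

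Take an exact triangle
$$W\xrightarrow{\;u\;}Y\xrightarrow{\;v\;}C\xrightarrow{\;w\;}W[1]$$
with $u\neq 0$. By our assumption, $\Hom(W,Z)=0$. So each morphism $Y\rightarrow Z$ factors through $v$, and $\Hom(C,Z)\neq 0$. Write $C=C_1\oplus C_2$, where $C_1$ is indecomposable with $\Hom(C_1,Z)\neq 0$. Using our assumption again, we have
\begin{align}\label{equ:vanish}
\Hom(X,C_1[-1])\simeq\Hom(X[1],C_1)=0.
\end{align}
Let $v_2\colon Y\rightarrow C_2$ be the composite of $v$ with the projection. The octahedral axiom for this composite provides exact triangles
$$M\xrightarrow{\;m\;}Y\xrightarrow{\;v_2\;}C_2\xrightarrow{\;c\;}M[1]
\quad\mbox{and}\quad
W\xrightarrow{\;h\;}M\longrightarrow C_1\xrightarrow{\;w_1\;}W[1],$$
where $w_1$ is, up to sign, the restriction of $w$ to $C_1$.

By (\ref{equ:vanish}), we have $h\circ x\neq 0$. Hence $M$ has an indecomposable direct summand $W_1$, with inclusion $\iota$ and projection $\pi$, such that $h_1=\pi\circ h$ satisfies $h_1\circ x\neq 0$. Lemma \ref{lem:cone}(2) gives $w_1\neq 0$. Thus $h$ is not a split monomorphism, and $h_1$ is not invertible.

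It remains to see that $m\circ\iota\colon W_1\rightarrow Y$ is nonzero. If it were zero, then $\iota[1]$ would factor through $c$. Then $\pi[1]\circ c\colon C_2\rightarrow W_1[1]$ would be a split epimorphism whose composite with $v_2$ vanishes. This is excluded by Lemma \ref{lem:cone}(1).
\end{proof}

\begin{prop}\label{prop:short}
Assume that there is a path from $X$ to $Z$. Then there are an indecomposable object $W$ and an integer $j\geq 0$ such that $\Hom(X[j],W)\neq 0$ and $\Hom(W,Z)\neq 0$.
\end{prop}

\begin{proof}
We argue by induction on the length of the path, taking $W=X$ and $j=0$ for length zero. Let $Y$ be the object preceding $Z$. By induction, there are nonzero morphisms $X[j]\rightarrow W$ and $W\rightarrow Y$ with $W$ indecomposable and $j\geq 0$. If $Z=Y[1]$, we translate them. Otherwise, we apply Lemma \ref{lem:three} to $X[j],W,Y,Z$.
\end{proof}

\subsection{The dichotomy}

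The following proposition will serve as the induction step.

\begin{prop}\label{prop:step}
Let $\D$ be aperiodic, and let $X$ be an exceptional object. Assume that all indecomposable objects in $X^\perp$ are exceptional. Then $\D$ contains no path from $X[1]$ to $X$.
\end{prop}

\begin{proof}
Suppose that such a path exists. By Proposition \ref{prop:short}, there are an indecomposable object $W$ and an integer $j\geq 1$ with
\begin{align}\label{equ:short}
\Hom(X[j],W)\neq 0 \quad\mbox{and}\quad \Hom(W,X)\neq 0.
\end{align}
Lemma \ref{lem:aisle}(1) yields an exact triangle
$$U\longrightarrow W\longrightarrow Y\xrightarrow{\;c\;}U[1]$$
with $U\in\thick(X)$ and $Y\in X^\perp$. As $X$ is exceptional, we have a finite decomposition $U=\bigoplus_i U_i$, where $U_i$ is a direct sum of copies of $X[i]$. Applying Lemma \ref{lem:pair} to the indecomposable direct summands of $Y$, we obtain a finite decomposition $Y=\bigoplus_i Y_i$ such that $\Hom(Y_i,X[n])=0$ for $n\neq i+1$. Here, the summands with no nonzero morphism to any translate of $X$ are put into $Y_0$.

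It follows that $c$ is the direct sum of morphisms $c_i\colon Y_i\rightarrow U_i[1]$. Accordingly, $W\simeq\bigoplus_i W_i$ with exact triangles $U_i\rightarrow W_i\rightarrow Y_i\rightarrow U_i[1]$. We have $\Hom(X[j],W_i)=0$ for $i\neq j$. So $W_j\neq 0$, and $W\simeq W_j$ since $W$ is indecomposable. But $j\geq 1$ implies that $\Hom(U_j,X)=0=\Hom(Y_j,X)$. Then $\Hom(W,X)=0$, contrary to (\ref{equ:short}).
\end{proof}

\begin{thm}\label{thm:A}
For a locally noetherian block $\D$, the following are equivalent:
\begin{enumerate}
\item $\D$ is hereditary.
\item Every indecomposable object of $\D$ is exceptional.
\item There is a nonzero object $X$ such that $\Hom(X,X[n])$ vanishes for all $n\gg 0$, or for all $n\ll 0$.
\item Some object of $\D$ is not periodic.
\end{enumerate}
In particular, every aperiodic locally noetherian triangulated category is hereditary.
\end{thm}

\begin{proof}
Lemma \ref{lem:hered} gives ``$(1)\Rightarrow(2)$'', while ``$(2)\Rightarrow(3)$'' and ``$(3)\Rightarrow(4)$'' are clear.

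We prove ``$(4)\Rightarrow(1)$''. By Proposition \ref{prop:periodic}, the category $\D$ is aperiodic. So the results of Section 3 apply to all its thick subcategories. Let us call a thick subcategory \emph{bad} if it contains a path from $Z[1]$ to $Z$ for some indecomposable object $Z$. By Theorem \ref{thm:CR}(2), a block is bad if and only if it is not hereditary.

Suppose that $\D$ is bad. The finitely many objects on a path from $Z[1]$ to $Z$ generate a bad thick subcategory $\D'$. Consider those thick subcategories $\mathcal{A}\subseteq\D'$ for which $\D'\cap\mathcal{A}^\perp$ is bad; the zero subcategory is one of them. By Lemma \ref{lem:aisle}(3), we may choose $\mathcal{A}$ maximal. Set $\mathcal{E}=\D'\cap\mathcal{A}^\perp$, and let $\mathcal{B}$ be a bad block of $\mathcal{E}$. By Lemma \ref{lem:exist}, there is an exceptional object $X\in\mathcal{B}$.

The nonzero object $X$ lies in $\mathcal{A}^\perp$, so that $\mathcal{A}'=\thick(\mathcal{A}\cup\{X\})$ is strictly larger than $\mathcal{A}$. Hence
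$$\mathcal{E}\cap X^\perp=\D'\cap(\mathcal{A}')^\perp$$
is not bad. Its blocks are therefore hereditary, and its indecomposable objects are exceptional by Lemma \ref{lem:hered}. Proposition \ref{prop:step}, applied to $\mathcal{E}$, shows that $\mathcal{E}$ contains no path from $X[1]$ to $X$. By Theorem \ref{thm:CR}(2), the block $\mathcal{B}$ is hereditary. This is absurd, since $\mathcal{B}$ is bad.

The last assertion follows by treating each block separately.
\end{proof}

\begin{rem}
The periodic alternative does occur. For instance, the stable module category of a self-injective Artin algebra of finite representation type is locally noetherian, and all its objects are periodic. We make no claim on the structure of periodic blocks; for results over an algebraically closed field, see \cite{XZ, Am}.
\end{rem}

\section{Derived categories of rings}

We now apply Theorem \ref{thm:A} to categories with a generator. Modules are right modules. For a ring $R$, we denote by $\per R=\mathbf{K}^b({\rm proj}\,R)$ the category of perfect complexes. These are the compact objects of $\mathbf{D}(\Mod R)$.

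An object $I$ of a triangulated category $\D$ is a \emph{tilting object} if $\thick(I)=\D$ and $\Hom(I,I[n])=0$ for $n\neq 0$.

\begin{prop}\label{prop:tilting}
Let $\D$ be locally noetherian and aperiodic, with $\D=\thick(G)$ for some object $G$. Then $\D$ has a tilting object whose endomorphism ring is right hereditary.
\end{prop}

\begin{proof}
By Theorem \ref{thm:A}, there is a hereditary heart $\mathcal{H}$.

\emph{Step 1.}\; We show that $\mathcal{H}$ has enough injective objects. Given $Y\in\mathcal{H}$, write $Y=I_0\oplus Y_0$, where $I_0$ is injective and $Y_0$ has no nonzero injective direct summand. Each indecomposable direct summand of $Y_0$ is the source of a non-split monomorphism, and such a morphism is radical. Adding these up, we obtain a radical monomorphism $Y_0\rightarrow I_1\oplus Y_1$, where again $I_1$ is injective and $Y_1$ has no nonzero injective direct summand. We repeat this with $Y_1$, and so on. After $n$ steps, we have a monomorphism
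$$Y\longrightarrow I_0\oplus I_1\oplus\cdots\oplus I_n\oplus Y_n$$
whose last component factors through the composite $Y_0\rightarrow Y_1\rightarrow\cdots\rightarrow Y_n$ of radical morphisms. By (N2), this component vanishes for large $n$.

\emph{Step 2.}\; Since $\mathcal{H}$ is hereditary, quotients of injective objects are injective. So every object of $\mathcal{H}$ has an injective resolution of length at most one. As $G$ is a finite direct sum of translates of objects in $\mathcal{H}$, there is an injective object $I$ with $G\in\thick(I)$. Then $I$ is a tilting object.

\emph{Step 3.}\; The ring $H=\End(I)$ is right noetherian, because $\Hom(-,I)$ is a noetherian functor. Hence any right ideal of $H$ is the image of $\Hom(I,f)$ for some morphism $f\colon I^r\rightarrow I$. Write the kernel of $f$ in $\mathcal{H}$ as $K'\oplus K''$, where $K'$ is injective and $K''$ has no nonzero injective direct summand. The image of a morphism $I\rightarrow K''$ is injective, and therefore zero. Thus the kernel of $\Hom(I,f)$ equals $\Hom(I,K')$. It is a direct summand of the free module $\Hom(I,I^r)$, since $K'$ is a direct summand of $I^r$. So the given right ideal is projective.
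\end{proof}

Recall that two rings $R$ and $H$ are \emph{derived equivalent} if $\mathbf{D}(\Mod R)$ and $\mathbf{D}(\Mod H)$ are triangle equivalent. By Rickard's theorem \cite{Ric}, this holds if and only if $H$ is the endomorphism ring of a tilting object in $\per R$; for unbounded derived categories, see \cite[Theorem 4.2]{DS}.

\begin{thm}\label{thm:B}
For an arbitrary ring $R$, the following are equivalent:
\begin{enumerate}
\item The derived category $\mathbf{D}(\Mod R)$ is pure semisimple.
\item The ring $R$ is derived equivalent to a right hereditary right pure semisimple ring.
\end{enumerate}
In this case, every indecomposable perfect complex over $R$ is exceptional.
\end{thm}

\begin{proof}
Assume (1). The category $\per R=\thick(R)$ is locally noetherian. It is aperiodic, as its objects have bounded cohomology. By Proposition \ref{prop:tilting}, the ring $R$ is derived equivalent to a right hereditary ring $H$. Then $\mathbf{D}(\Mod H)$ is pure semisimple. In particular, each $H$-module is a coproduct of perfect complexes, whose cohomology is necessarily concentrated in degree zero. The top cohomology of a perfect complex is finitely presented. So $H$ is right pure semisimple, and (2) holds. The last assertion follows from Theorem \ref{thm:A}.

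The converse is well known. Over a right hereditary ring $H$, each complex is isomorphic in $\mathbf{D}(\Mod H)$ to the coproduct of its translated cohomology modules \cite[Subsection 1.6]{Kra07}, and each finitely presented module is perfect. If $H$ is moreover right pure semisimple, then each complex is a coproduct of perfect ones.
\end{proof}

There is a version which presupposes neither a ring nor an enhancement. It applies, for example, to the derived category of any connective or coconnective dg ring or ring spectrum.

\begin{cor}
Let $\mathcal{T}$ be a pure semisimple triangulated category with a compact generator $G$. Assume that $\Hom(G,G[n])$ vanishes for all $n\gg 0$, or for all $n\ll 0$. Then $\mathcal{T}^c$ is triangle equivalent to $\per H$ for some right hereditary right pure semisimple ring $H$.
\end{cor}

\begin{proof}
Each block of $\mathcal{T}^c=\thick(G)$ contains a nonzero direct summand of $G$. So $\mathcal{T}^c$ is hereditary by Theorem \ref{thm:A}. Hubery \cite{Hu} has shown that a hereditary triangulated category is triangle equivalent to the bounded derived category of its heart; in particular, it is algebraic. An algebraic triangulated category with split idempotents and a tilting object $I$ is triangle equivalent to $\per\End(I)$; see \cite[Section 8]{Kel}. By Proposition \ref{prop:tilting}, we obtain $\mathcal{T}^c\simeq\per H$ with $H$ right hereditary. As $\per H$ is locally noetherian, $\mathbf{D}(\Mod H)$ is pure semisimple. We saw above that this forces $H$ to be right pure semisimple.
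\end{proof}

We turn to finite type. A ring has \emph{finite representation type} if it is right artinian with only finitely many indecomposable finitely generated modules up to isomorphism. This is equivalent to being both left and right pure semisimple \cite{Aus74, RT, FR}. Such a ring is artinian on both sides, so that it is left hereditary if and only if it is right hereditary. The hereditary rings of finite representation type are described in \cite{DRS} by means of the diagrams of finite Coxeter groups.

\begin{cor}\label{cor:finite}
For an arbitrary ring $R$, the following are equivalent:
\begin{enumerate}
\item Both $\mathbf{D}(\Mod R)$ and $\mathbf{D}(\Mod R^{\rm op})$ are pure semisimple.
\item The category $\mathbf{D}(\Mod R)$ is pure semisimple, and $\per R$ has only finitely many indecomposable objects up to isomorphism and translation.
\item The ring $R$ is derived equivalent to a hereditary ring of finite representation type.
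\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:B}, each of the conditions implies that $R$ is derived equivalent to a right hereditary right pure semisimple ring $H$; under (3), we take for $H$ the given ring. Such a ring is right artinian. The indecomposable objects of $\per H$ are the translates of the indecomposable finitely generated modules. This gives ``$(2)\Leftrightarrow(3)$''.

We have $\per R^{\rm op}\simeq(\per R)^{\rm op}\simeq\per H^{\rm op}$. So (1) holds if and only if $\mathbf{D}(\Mod H^{\rm op})$ is pure semisimple. In that case $H$ is also left pure semisimple, and thus has finite representation type. Conversely, if $H$ has finite representation type, we apply Theorem \ref{thm:B} to $H^{\rm op}$.
\end{proof}

For artinian rings, no assumption on large complexes is necessary. We obtain a derived form of the first Brauer--Thrall theorem; for finite dimensional algebras, compare \cite{ZH}. The \emph{total length} of a complex is the sum of the composition lengths of its components.

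\begin{cor}
For a right artinian ring $R$, the following are equivalent:
\begin{enumerate}
\item There are only finitely many indecomposable objects in $\per R$ up to isomorphism and translation.
\item There is an integer $b$ such that each indecomposable object in $\per R$ is isomorphic to a complex of projective modules of total length at most $b$.
\item The ring $R$ is derived equivalent to a hereditary ring of finite representation type.
\end{enumerate}
\end{cor}

\begin{proof}
Only ``$(2)\Rightarrow(3)$'' needs an argument. The bounded complexes of finitely generated modules form an abelian category in which all objects have finite length. So a bounded complex of finitely generated projective modules is a finite direct sum of complexes with local endomorphism rings. Hence $\per R$ satisfies (N1). Moreover, each indecomposable object of $\per R$ is represented by a complex of projective modules which has total length at most $b$ and is indecomposable as a complex. A non-isomorphism in $\per R$ between two such complexes is represented by a non-invertible chain map. By the Harada--Sai lemma \cite{HS}, any composite of $2^b$ such chain maps is zero. Thus both $\per R$ and its opposite satisfy (N2), and Corollary \ref{cor:finite} applies.
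\end{proof}

\begin{rem}
(1) The pure semisimplicity conjecture is the assertion that every right pure semisimple ring has finite representation type. Herzog \cite{Her} proved that it suffices to test it on hereditary rings. By Theorem \ref{thm:B}, it is therefore equivalent to its derived analogue, which asserts that Corollary \ref{cor:finite}(2) holds whenever $\mathbf{D}(\Mod R)$ is pure semisimple. Our results neither use nor decide this conjecture.

(2) Herzog \cite{Her} also proved the conjecture for rings with a polynomial identity. If $R$ satisfies a polynomial identity, then so does the endomorphism ring of any perfect complex, being a subquotient of a matrix ring over $R$. For such a ring $R$, the pure semisimplicity of $\mathbf{D}(\Mod R)$ alone is thus equivalent to the conditions in Corollary \ref{cor:finite}. The special case of Artin algebras is \cite[Theorem 12.20]{Bel}.
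\end{rem}

\end{document}
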